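\documentclass[letterpaper,twoside,reqno]{amsart}

\usepackage{amssymb,tikz}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\ppt}{\operatorname{ppt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Counting the vertices of the polytope of non-crossing graphs]
{Counting the vertices of the polytope\\ of non-crossing graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The pseudo-triangulations of $n$ points in the plane are the vertices of a
polytope constructed by Orden and Santos. Aichholzer, Orden, Santos and
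Speckmann conjectured that the number of those with a prescribed set of
pointed vertices grows with that set. We disprove this conjecture.

We also prove an identity valid for all point sets in general position:
counted with a sign for each non-pointed vertex, the pseudo-triangulations add
up to the Catalan number $C_{n-2}$. The identity has an algebraic counterpart.
The Stanley--Reisner rings of non-crossing marked graphs, for all sets of $n$
points, are Gr\"obner degenerations of a single ring, a polynomial extension
of the Pl\"ucker ring of the Grassmannian $G(2,n)$.

Finally, the first step of the conjecture holds on average over the points.
This bounds the average number of flips in a triangulation.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection*{The monotonicity conjecture is false}

Throughout the paper $\A$ is a set of $n\ge3$ points in general position in
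the plane, with $n_v$ vertices of $\conv(\A)$ and $n_i$ interior points. A
\emph{pseudo-triangulation} of $\A$ is a subdivision of $\conv(\A)$, with
vertex set $\A$, into simple polygons having exactly three convex angles. A
vertex of a geometric graph is \emph{pointed} if its edges fit in an angle
smaller than $\pi$.

Orden and Santos \cite{OS} showed that the pseudo-triangulations of $\A$ are
the vertices of a simple polytope $Y_f(\A)$. One of their motivations was the
enumeration of triangulations, which are among these vertices. This leads to
the question of how the vertices are distributed. For a set $W$ of interior
points, let $\pt_W(\A)$ be the number of pseudo-triangulations whose pointed
interior vertices are exactly those in $W$. The empty set gives the number
$\tr(\A)$ of triangulations, and the set of all interior points gives the
number $\ppt(\A)$ of pointed pseudo-triangulations.

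Randall, Rote, Santos and Snoeyink \cite{RRSS} proved that
$\pt_W\le 3\pt_{W\setminus\{p\}}$ for $p\in W$. In the other direction,
Aichholzer, Orden, Santos and Speckmann \cite[Conjecture~1]{AOSS} posed the
\emph{monotonicity conjecture}:
\[
\pt_W(\A)\ \ge\ \pt_{W\setminus\{p\}}(\A)
\qquad\text{for every $\A$, every $W$ and every $p\in W$.}
\]
They proved it for sets in almost convex position, single chains and double
chains. See also the survey \cite[Section~3]{survey}. We show that it fails
already when $W$ has one element.

\begin{theorem}
\label{thm:counter}
There is a set $\A$ of $89$ points with an interior point $o$ such that
$\pt_{\{o\}}(\A)<\tr(\A)$. For every $\varepsilon>0$ there are $\A$ and $o$
with
\[
\pt_{\{o\}}(\A)<\left(\tfrac12+\varepsilon\right)\tr(\A).
\]
\end{theorem}

The examples consist of three convex chains arranged as a pinwheel around $o$.
Both numbers are computed exactly in Section \ref{section:pinwheel}.

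\subsection*{An identity for every point set}

The numbers $\pt_W(\A)$ depend heavily on $\A$. For instance, $\ppt(\A)$ grows
like $4^n$ in convex position and like $12^n$ for the double chain
\cite{AOSS}. They nevertheless satisfy a universal linear relation. Write
$|G|$ for the number of edges of a graph $G$ on $\A$, and $\nu(G)$ for its
number of non-pointed vertices. Let $C_k=\frac1{k+1}\binom{2k}{k}$.

\begin{theorem}
\label{thm:identity}
The polynomial
\[
\sum_G (-1)^{\nu(G)}\,q^{\,|G|-\nu(G)},
\]
summed over all non-crossing graphs with vertex set $\A$, depends only on $n$.
Its leading coefficient gives
\begin{equation}
\label{eq:catalan}
\sum_W (-1)^{n_i-|W|}\,\pt_W(\A)\ =\ C_{n-2}.
\end{equation}
\end{theorem}

We add three comments.
\begin{itemize}
\item[--] In convex position $\nu$ vanishes. So, for every $\A$, the
coefficient of $q^k$ is the number of non-crossing graphs with $k$ edges on a
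convex $n$-gon.

\item[--] With one interior point, (\ref{eq:catalan}) reads
$\ppt(\A)-\tr(\A)=C_{n-2}$. This case is due to \cite{RRSS}.

\item[--] Recall that $C_k$ is odd exactly when $k+1$ is a power of two. Hence
$Y_f(\A)$ has an odd number of vertices if and only if $n-1$ is a power of two.
\end{itemize}

\subsection*{The ring of non-crossing graphs}

The faces of the polyhedron in \cite{OS} are indexed by \emph{non-crossing
marked graphs}, that is, non-crossing graphs with marks on some pointed
vertices. In convex position, non-crossing graphs have a classical algebraic
meaning. Let $u_1,\dots,u_n$ be vectors with two indeterminate coordinates
each. The \emph{Pl\"ucker ring} $P_n$ is the $\Q$-algebra generated by the
determinants $[u_i,u_j]$. The products of determinants whose edges $ij$ do not
cross in a convex $n$-gon are a basis of $P_n$ \cite{RTW}. We extend this
theorem to arbitrary point sets in general position.

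After a rotation, label the points $p_1,\dots,p_n$ by strictly increasing
abscissa. In the polynomial ring $R_n:=P_n[t_1,\dots,t_n]$ define, for $i<j$,
\begin{equation}
\label{eq:edge}
e_{ij}:=\sum\,[u_i,u_{k_1}]\,t_{k_1}\,[u_{k_1},u_{k_2}]\,t_{k_2}\cdots
t_{k_r}\,[u_{k_r},u_j].
\end{equation}
The sum runs over all sequences $i<k_1<\dots<k_r<j$, with $r\ge0$, such that
$p_{k_1},\dots,p_{k_r}$ lie below the segment $p_ip_j$. The \emph{support} of
a monomial in the $e_{ij}$ and $t_k$ is the marked graph with an edge for each
$e_{ij}$ and a mark for each $t_k$ that occurs in it. Its \emph{length} is the
total Euclidean length of its edges, counted with multiplicity. We call a
monomial \emph{standard} if its support is a non-crossing marked graph.

\begin{theorem}
\label{thm:basis}
For every $\A$:
\begin{enumerate}
\item The standard monomials are a linear basis of $R_n$. Every other monomial
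is a combination of strictly shorter standard ones.
\item After setting every $t_k$ equal to $1$, the monomials in the $e_{ij}$
with pointed and non-crossing support are a linear basis of $P_n$.
\end{enumerate}
\end{theorem}

The ring $R_n$ does not depend on $\A$; the point set only selects generators
for it. Part (1) says that the initial ideal, with respect to length, of the
relations among these generators is the Stanley--Reisner ideal of the complex
of non-crossing marked graphs. Part (2) relates the polyhedron of pointed
pseudo-triangulations of Rote, Santos and Streinu \cite{RSS} to the
Grassmannian in the same way.

Some ingredients come from other areas. Formula (\ref{eq:edge}) is a
Picard--Lefschetz transport along a straight segment, of the kind studied by
Kapranov, Soibelman and Soukhanov \cite{KSS}. The $t_k$ play the role of the
puncture variables in the skein algebra of Roger and Yang \cite{RY}. A
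presentation of that algebra for the sphere, with the punctures placed on a
circle, appears in \cite{ACDHM}. Bapat, Deopurkar and Licata \cite{BDL} relate
pointed pseudo-triangulations to curves pulled tight around the points. Our
proofs do not use the results of these papers.

\subsection*{Monotonicity on average}

Let $N_j:=\sum_{|W|=j}\pt_W(\A)$. The monotonicity conjecture would have given
$(j+1)N_{j+1}\ge(n_i-j)N_j$, and hence at least $2^{n_i}\tr(\A)$
pseudo-triangulations. Much of this survives.

\begin{theorem}
\label{thm:average}
For every $\A$ and every $0\le j<n_i$,
\[
(j+1)\,N_{j+1}\ \ge\ \left(n_i-\tfrac32\,j\right)N_j .
\]
In particular, the average of $\pt_{\{p\}}(\A)$ over the interior points $p$
is at least $\tr(\A)$. The total number of pseudo-triangulations is at least
$(5/2)^{2n_i/3}\tr(\A)\ge1.84^{\,n_i}\tr(\A)$.
\end{theorem}

\begin{corollary}
\label{coro:average}
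\begin{enumerate}
\item Of the $3n_i+n_v-3$ interior edges of a uniformly random triangulation,
at most $2n_i+n_v-3$ are flippable on average.
\item $\A$ has at least $4^{n_i}\,8^{(n_v-1)/2}\tr(\A)$ non-crossing graphs.
\item If $1\le n_i\le3$, then $\ppt(\A)\ge\tr(\A)+C_{n-2}$.
\end{enumerate}
\end{corollary}

The bound in part (1) is the number of flips in every pointed
pseudo-triangulation. Part (2) improves the bound $8^{(n-1)/2}\tr(\A)$ of
Razen and Welzl \cite{RW} by a factor of $\sqrt2$ per interior point.

\subsection*{Two open questions}

\begin{itemize}
\item Is $\ppt(\A)\ge\tr(\A)$ for every $\A$? This older and weaker conjecture
\cite{BKPS,RRSS} has been checked for $n\le10$ \cite{AOSS}. We do not settle
it beyond Corollary \ref{coro:average}(3). By Theorem \ref{thm:counter}, it
cannot be proved by making the points pointed one at a time in an arbitrary
order.

\item Is $\pt_W(\A)/\pt_{W\setminus\{p\}}(\A)$ bounded below by a positive
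constant? If so, the constant is at most $1/2$.
\end{itemize}

\section{Marked graphs and flips}
\label{section:prelim}

We regard a marked graph as a set whose elements are its edges and its marks.
The convex angles of a polygon are called \emph{corners}. The following facts
are taken from \cite[Section 2]{OS}.

\begin{proposition}[Orden and Santos]
\label{prop:OS}
\begin{enumerate}
\item A non-crossing marked graph has at most $3n-3$ elements. Equality holds
exactly for pseudo-triangulations with all their pointed vertices marked.

\item Let $e$ be an interior edge of a pseudo-triangulation $T$. If removing
$e$ makes a non-pointed vertex pointed, then it does so for only one vertex,
and $T\setminus e$ is a pseudo-triangulation. We call such an edge
\emph{deletable}.

\item Otherwise, removing $e$ creates a possibly degenerate polygon with four
corners. Exactly one other edge $e'$ completes $T\setminus e$ to a
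pseudo-triangulation, and this \emph{diagonal flip} preserves the set of
pointed vertices. Of the two geodesics joining opposite corners of the
polygon, one contains $e$ and the other contains $e'$.

\item For each pointed interior vertex $p$ of $T$, exactly one edge can be
added to $T$ so as to get a pseudo-triangulation in which $p$ is not pointed.
\end{enumerate}
\end{proposition}

Parts (2) and (4) have the following consequence.

\begin{corollary}
\label{coro:pairs}
For $p\in W$, the number $\pt_W(\A)$ counts the pairs $(T,e)$ where $T$ is a
pseudo-triangulation with pointed interior vertices $W\setminus\{p\}$ and the
removal of $e$ makes $p$ pointed. \qed
\end{corollary}

As in \cite[Section 4]{OS}, being non-crossing can be tested on four points at
a time. Each four points have one \emph{obstruction}. In convex position it is
the \emph{crossing} formed by the two diagonals. Otherwise it is the
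\emph{claw} formed by the mark at the inner point and the three edges at that
point. A non-pointed vertex lies inside the triangle spanned by three of its
neighbors. Hence a marked graph is non-crossing if and only if it contains no
obstruction.

\section{Pinwheels}
\label{section:pinwheel}

In this section the index $i$ is read modulo $3$. Let $z_1,z_2,z_3$ be the
vertices, in counterclockwise order, of an equilateral triangle with center
$o$. Through $z_i$ choose a line $\ell_i$ that strictly separates $o$ and
$z_{i+1}$ from $z_{i-1}$. The side containing $o$ is the \emph{front} of
$\ell_i$, and the other side is its \emph{back}. The \emph{inward} direction
of $\ell_i$ points from $z_i$ into the triangle. It lies strictly between the
directions from $z_i$ to $o$ and to $z_{i-1}$.

\begin{definition}
Let $m_1,m_2,m_3\ge1$. On each $\ell_i$ place points
$p_{i,0},\dots,p_{i,m_i}$ very close to $z_i$, in outward order. Then perturb
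them, by a much smaller amount, into a strictly convex chain $K_i$ that bulges
towards the front. The \emph{pinwheel} $\A(m_1,m_2,m_3)$ consists of $o$ and
the points of the three chains. See Figure \ref{fig:pinwheel}.
\end{definition}

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=1.15]
\coordinate (o) at (0,0);
\foreach \ii/\rot in {1/0,2/120,3/240}{
  \foreach \kk/\xx/\yy in {0/1.2/0,1/1.55/0.12,2/1.9/0.22,3/2.25/0.3,4/2.6/0.36}{
    \path[rotate=\rot] (\xx,\yy) coordinate (p\ii\kk);
    \fill (p\ii\kk) circle (1.2pt);}
  \draw[very thick] (p\ii0)--(p\ii1)--(p\ii2)--(p\ii3)--(p\ii4);}
\fill (o) circle (1.2pt);
\draw (p14)--(p24)--(p34)--cycle;
\foreach \nb in {p10,p11,p12,p20,p30,p31} \draw (o)--(\nb);
\draw (p12)--(p20) (p20)--(p30) (p31)--(p10);
\node[left] at (o) {$o$};
\node at (68:1.06) {$Q_1$};
\node at (188:0.97) {$Q_2$};
\node at (308:1.02) {$Q_3$};
\node[right] at (p14) {$K_1$};
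\node[left] at (p24) {$K_2$};
\node[left] at (p34) {$K_3$};
\end{tikzpicture}
\end{center}
\caption{A pinwheel, with its chains enlarged, and the edges determined by
$(k_1,k_2,k_3)=(2,0,1)$}
\label{fig:pinwheel}
\end{figure}

For chains that are small and flat enough, the following properties hold.
\begin{itemize}
\item[(a)] The convex hull is the triangle $p_{1,m_1}p_{2,m_2}p_{3,m_3}$.
Counterclockwise around $o$, the points appear in lexicographic order of their
indices.

\item[(b)] Every line through two points of $K_i$ has $o$ and $K_{i+1}$ in
front and $K_{i-1}$ at the back. Two segments $p_{i,j}p_{i+1,l}$ and
$p_{i,j'}p_{i+1,l'}$ cross if and only if $(j-j')(l-l')<0$.

\item[(c)] No segment between points of the pinwheel crosses an edge of $K_i$.
Indeed, a segment with no end in $K_i$ stays away from $z_i$. A segment with
one end in $K_i$ is transversal to $\ell_i$ and meets the chain only at that
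end. A segment with both ends in $K_i$ is a chord of a convex chain.
\end{itemize}

Let $c(x):=\sum_kC_kx^k$, so that $c=1+xc^2$. By Lagrange inversion,
\begin{equation}
\label{eq:ballot}
B(f,m):=[x^m]\,c(x)^{f+1}=\frac{f+1}{2m+f+1}\binom{2m+f+1}{m}.
\end{equation}

\begin{lemma}
\label{lemma:pinwheel}
In every triangulation of the pinwheel there are numbers $0\le k_i\le m_i$
such that the neighbors of $o$ in $K_i$ are $p_{i,0},\dots,p_{i,k_i}$. The
number of triangulations with given $k_1,k_2,k_3$ is
$\prod_i B(m_i-k_i,m_{i+1})$.
\end{lemma}

\begin{proof}
Any two chains lie in an open half-plane bounded by a line through $o$, so $o$
has a neighbor in each chain. Two consecutive neighbors span an empty triangle
with $o$. If they are $p_{i,j}$ and $p_{i,l}$ with $l>j+1$, that triangle
contains $p_{i,j+1}$, because the chain bulges towards $o$. If they are a point
of $K_{i-1}$ and $p_{i,l}$ with $l>0$, the triangle contains $p_{i,0}$, because
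its angle at $p_{i,l}$ contains the inward direction. This proves the first
sentence.

Now fix any $k_1,k_2,k_3$. The triangles around $o$ that they determine are
empty. By (c), every triangulation contains the chains. What remains to be
triangulated is the three polygons
\[
Q_i=p_{i,k_i}\cdots p_{i,m_i}\ p_{i+1,m_{i+1}}\cdots p_{i+1,0}.
\]
The polygon $Q_i$ is bounded by $f=m_i-k_i$ edges of $K_i$, seen from the
front, and $m=m_{i+1}$ edges of $K_{i+1}$, seen from the back. Chords of $K_i$
lie outside $Q_i$. By (b) and (c), each vertex of $Q_i$ on one chain sees each
vertex on the other.

Hence each of the $f$ edges on $K_i$ lies in a triangle with its apex on
$K_{i+1}$, and these apices form an arbitrary weakly increasing sequence. They
cut $K_{i+1}$ into $f+1$ subchains, with $l_0,\dots,l_f\ge0$ edges. Each
subchain forms a convex polygon with one vertex of $K_i$ (a segment, if it has
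no edges). So the number of triangulations of $Q_i$ is
\[
\sum_{l_0+\dots+l_f=m}C_{l_0}\cdots C_{l_f}=B(f,m).\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:ratio}
For $\A=\A(m_1,m_2,m_3)$,
\[
\frac{\pt_{\{o\}}(\A)}{\tr(\A)}
=\sum_{i=1}^3\frac{B(m_i,m_{i+1})}{\sum_{f=0}^{m_i}B(f,m_{i+1})}
<\sum_{i=1}^3\frac{(m_i+1)(m_{i+1}+1)}{m_i\,(m_i+2m_{i+1}+1)}.
\]
\end{proposition}

\begin{proof}
Removing an edge makes $o$ pointed exactly when that edge is the only one from
$o$ to its chain. By Corollary \ref{coro:pairs}, the left-hand side is
therefore the expected number of indices $i$ with $k_i=0$. Lemma
\ref{lemma:pinwheel} gives the equality.

Since $xc^{f+1}=c^f-c^{f-1}$, for $a\ge1$ we have
\[
\sum_{f=1}^aB(f,m)=[x^{m+1}]\,c(x)^a=\frac{a}{m+1}\binom{2m+a+1}{m}.
\]
The inequality follows from this and (\ref{eq:ballot}), after dropping the
term $f=0$ from each denominator.
\end{proof}

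\begin{proof}[Proof of Theorem \ref{thm:counter}]
The pinwheel $\A(64,16,5)$ has $65+17+6+1=89$ points. For it, the bound in
Proposition \ref{prop:ratio} is
\[
\frac{65\cdot17}{64\cdot97}+\frac{17\cdot6}{16\cdot27}
+\frac{6\cdot65}{5\cdot134}<0.178+0.237+0.583<1 .
\]
For $\A(s^3,s^2,s)$ with $s\to\infty$, the three terms of the bound tend to
$0$, $0$ and $1/2$.
\end{proof}

\section{Moving a point across a segment}
\label{section:mutation}

A \emph{mutation} is a continuous motion $\A^s$, $-1\le s\le1$, of $n$
distinct labelled points that are in general position except at $s=0$. At that
moment exactly one triple is collinear, and its orientation changes. Any
motion between sets in general position can be perturbed into a finite
sequence of mutations, joined by motions that change no orientation.

Fix a mutation. Call the collinear points $a,b,c$, with $b$ the \emph{middle}
one, and write $\A^-$ and $\A^+$ for the two ends of the motion. Put
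\[
\sigma:=\{\,ab,\ bc,\ \text{the mark at }b\,\},\qquad
\Sigma:=\sigma\cup\{ac\}.
\]

\begin{lemma}
\label{lemma:mutation}
Let $F$ be a marked graph disjoint from $\Sigma$. Let $\mathcal S^\pm(F)$ be
the family of sets $S\subseteq\Sigma$ for which $F\cup S$ is non-crossing on
$\A^\pm$. Then either $\mathcal S^+(F)=\mathcal S^-(F)$, or these two families
are, in some order,
\[
\{S\subseteq\Sigma: ac\notin S\}\qquad\text{and}\qquad
\{S\subseteq\Sigma:\sigma\not\subseteq S\}.
\]
\end{lemma}

\begin{proof}
Only the quadruples $\{a,b,c,d\}$ change their obstruction. It is the claw
$\sigma\cup\{bd\}$ when $b$ and $d$ are on the same side of the line $ac$, and
the crossing $\{ac,bd\}$ otherwise. Call all other obstructions
\emph{permanent}.

If $F$ has no edge at $b$, only permanent obstructions matter. If $F$ has
edges from $b$ to both sides of the line, the changing obstructions exclude
both $ac\in S$ and $\sigma\subseteq S$, on $\A^+$ and on $\A^-$ alike. In these
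cases the families agree.

So suppose that $F$ has edges at $b$, all going to one side. The changing
obstructions then exclude $ac\in S$ on one of $\A^\pm$, and $\sigma\subseteq S$
on the other. If $F\cup\Sigma$ contains no permanent obstruction, we get the
two families in the statement.

If it contains a permanent obstruction $X$, we claim that both $F\cup\{ac\}$
and $F\cup\sigma$ contain one, so that the families agree again. This is clear
if $X\subseteq F$, so assume otherwise. As $X$ does not involve all of $a,b,c$,
it has at most one of the edges $ab,bc,ac$. It is not a claw at $b$: in $\A^0$
its three edges would lie in a closed half-plane, with at most one on the
boundary. Two cases remain.

If $X$ is a crossing, its edge in $F$ has no end in $\{a,b,c\}$. That edge
then crosses $ac$ and also one of $ab$ and $bc$. If $X$ is a claw at $a$, then
exchanging $ab$ and $ac$ gives another permanent claw, since these two edges
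have the same direction in $\A^0$. A claw at $c$ is symmetric. This proves the
claim.
\end{proof}

Take indeterminates $x_1,\dots,x_n$. Give the edge $ij$ the weight
$y_{ij}:=x_ix_j$ and the mark at $k$ the weight $y_k:=x_k^{-2}$. For a set $U$
of labels, define the rational function
\[
H_U(\A):=\sum_G\ \prod_{g\in G}\frac{y_g}{1-y_g},
\]
where $G$ runs over the non-crossing marked graphs on $\A$ with no mark in $U$.

\begin{proposition}
\label{prop:invariant}
A mutation whose middle point is not in $U$ preserves $H_U$. In particular,
$H_\emptyset(\A)$ depends only on $n$.
\end{proposition}

\begin{proof}
Group the terms according to $F=G\setminus\Sigma$. It suffices to show that
the two families of Lemma \ref{lemma:mutation} have the same total weight.
These weights are
\[
\prod_{g\in\sigma}\frac1{1-y_g}\qquad\text{and}\qquad
\frac{1-y_{ab}\,y_{bc}\,y_b}{1-y_{ac}}\ \prod_{g\in\sigma}\frac1{1-y_g}.
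\]
They are equal because $y_{ab}\,y_{bc}\,y_b=x_ax_c=y_{ac}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Set every $x_k$ equal to $x$, and let $q=x^2/(1-x^2)$. An edge now contributes
the factor $q$, and a mark the factor $-1-q$. Summing over the markings of a
fixed graph, each pointed vertex contributes $1+(-1-q)=-q$. Hence
\[
H_\emptyset(\A)=\sum_Gq^{|G|}(-q)^{n-\nu(G)}
=(-q)^n\sum_G(-1)^{\nu(G)}q^{|G|-\nu(G)},
\]
where $G$ runs over unmarked non-crossing graphs. This proves the first
sentence.

By Proposition \ref{prop:OS}(1) we have $|G|-\nu(G)\le2n-3$, with equality
exactly for pseudo-triangulations. The coefficient of $q^{2n-3}$ in the last
sum is thus the left-hand side of (\ref{eq:catalan}). In convex position it
equals $C_{n-2}$.
\end{proof}

There is a similar formula for each interior point $p$. Let $\A_p$ be the set
obtained by moving all other points radially onto a circle centered at $p$.

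\begin{corollary}
\label{coro:wheel}
The sum of $(-1)^{\nu(T)-1}$ over the pseudo-triangulations $T$ of $\A$ in
which $p$ is not pointed equals $\tr(\A_p)$.
\end{corollary}

\begin{proof}
During the radial motion, and during any small perturbation of it, $p$ is
never collinear with two other points. So $H_{\{p\}}(\A)=H_{\{p\}}(\A_p)$.
Specialize as in the previous proof and compare the coefficients of
$q^{3n-3}$, noting that $p$ is the only interior point of $\A_p$.
\end{proof}

\section{The ring of non-crossing graphs on $\A$}
\label{section:ring}

We first interpret (\ref{eq:edge}) geometrically. For each $k$, consider the
linear map
\[
\tau_k(w):=w+t_k\,[w,u_k]\,u_k .
\]
It fixes $u_k$ and preserves determinants. Its powers are
\begin{equation}
\label{eq:power}
\tau_k^m(w)=w+m\,t_k\,[w,u_k]\,u_k\qquad(m\in\Z).
\end{equation}

Draw a vertical ray upwards from each $p_k$. We \emph{transport} a vector
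along a path avoiding $\A$ by applying $\tau_k$ when the path crosses the
$k$-th ray from left to right, and $\tau_k^{-1}$ when it crosses from right to
left. The \emph{bracket} of a path from $p_i$ to $p_j$, with no other point of
$\A$ on it, is $[w,u_j]$, where $w$ is the transport of $u_i$.

Brackets are unchanged by homotopies that avoid $\A$. They are also unchanged
by winding around the ends, since $\tau_k$ fixes $u_k$ and preserves
determinants. Expanding the $\tau_k$ shows that the bracket of the segment
$p_ip_j$, for $i<j$, is $e_{ij}$.

\begin{definition}
A \emph{route} is a polygonal path $q_0q_1\cdots q_r$ with vertices in $\A$,
together with a small detour around each of $q_1,\dots,q_{r-1}$. A detour may
wind any number of times. The length of the route is that of the polygonal
path.
\end{definition}

Routes arise by pulling paths tight. Let $q,q'\in\A$, and let $z$ be a point
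off the line $qq'$ such that the open segments $qz$ and $zq'$ avoid $\A$.
Consider the path that follows $qzq'$ but cuts the corner just inside the
convex angle at $z$. It is homotopic to a route along the boundary of the
convex hull of $q$, $q'$ and the points of $\A$ inside the triangle $qzq'$.
This route is strictly shorter than $|qz|+|zq'|$.

\begin{lemma}
\label{lemma:route}
The bracket of a route of length $L$ is a linear combination of monomials of
length at most $L$.
\end{lemma}

\begin{proof}
Only finitely many lengths of routes lie below any bound, so we may use
induction on $L$. The bracket is zero if $r=0$, and is some $\pm e_{ij}$ if
$r=1$.

Let $r\ge2$ and $q_1=p_k$. Changing the detour at $q_1$ inserts a power of
$\tau_k$. By (\ref{eq:power}), this changes the bracket by an integer multiple
of the product of $t_k$, the bracket of $q_0q_1$, and the bracket of
$q_1\cdots q_r$. By induction, this product has the required form. So we may
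choose the detour at $q_1$ freely.

If $q_0\ne q_2$, we let it cut the corner and pull the path tight. If
$q_0=q_2$, we let it turn back before reaching $q_1$ and retract the first two
segments. Either way we get a homotopic route that is strictly shorter.
\end{proof}

\begin{lemma}
\label{lemma:straighten}
The product of the variables of an obstruction is a linear combination of
strictly shorter monomials.
\end{lemma}

\begin{proof}
Suppose that $p_ap_c$ and $p_bp_d$ cross at $z$. Transport $u_a,u_b,u_c,u_d$
along the segments to $z$, getting $w_a,w_b,w_c,w_d$. (If $z$ is on a ray,
regard it as lying to the left of that ray.) The Pl\"ucker relation gives
\[
\pm e_{ac}e_{bd}=[w_a,w_c][w_b,w_d]
=[w_a,w_b][w_c,w_d]+[w_a,w_d][w_b,w_c].
\]
Each factor on the right is the bracket of a path with one corner, at $z$. Pull
these paths tight and apply Lemma \ref{lemma:route}.

Suppose now that $p_k$ lies inside the triangle $p_ap_bp_c$. Transport
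$u_a,u_b,u_c$ along the three edges to a small circle around $p_k$, getting
$w_a,w_b,w_c$. Choose the names so that the $k$-th ray lies in the convex angle
$p_cp_kp_a$. The three paths that cut the corners at $p_k$ have brackets
$[w_a,w_b]$, $[w_b,w_c]$ and
\[
[\tau_k^{\pm1}w_c,w_a]=[w_c,w_a]\pm t_k\,[w_c,u_k][u_k,w_a].
\]
We substitute this in the Pl\"ucker relation
\[
[u_k,w_a][w_b,w_c]+[u_k,w_b][w_c,w_a]+[u_k,w_c][w_a,w_b]=0
\]
and obtain
\[
t_k\,e_{ka}e_{kb}e_{kc}
=\pm e_{ka}[w_b,w_c]\pm e_{kb}[\tau_k^{\pm1}w_c,w_a]\pm e_{kc}[w_a,w_b].
\]
Again we pull the three paths tight and apply Lemma \ref{lemma:route}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
(1) By (\ref{eq:edge}) and induction on $j-i$, the $e_{ij}$ and $t_k$ generate
$R_n$. By Lemma \ref{lemma:straighten} and induction on length, a non-standard
monomial is a combination of strictly shorter standard ones. So the standard
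monomials span $R_n$.

Suppose that the points lie on the parabola $y=-x^2$. Then $e_{ij}=[u_i,u_j]$
and there are no claws, so linear independence is the classical theorem of
\cite{RTW}. Any other position is reached by moving the points vertically.
Different triples become collinear on different hyperplanes of the space of
ordinates, so a generic vertical motion meets one collinearity at a time. It
remains to show that independence is preserved by a vertical mutation.

Let $a<b<c$ be the collinear triple, with $p_b$ below $p_ap_c$ in $\A^-$. The
generators for $\A^-$ and $\A^+$ coincide, except that
\begin{equation}
\label{eq:wall}
e_{ac}^-=e_{ac}^++e_{ab}\,t_b\,e_{bc}.
\end{equation}
Let $\epsilon_1,\dots,\epsilon_n$ be the unit vectors of $\Z^n$. Grade $R_n$ by
$\deg u_k=\epsilon_k$ and $\deg t_k=-2\epsilon_k$. Then $e_{ij}$ is homogeneous
of degree $\epsilon_i+\epsilon_j$. Let $\lambda_s$ denote length measured in
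$\A^s$. The three terms of (\ref{eq:wall}) have the same degree and the same
value of $\lambda_0$.

Fix $d\in\Z^n$ and $L\ge0$. Consider the monomials of degree $d$ with
$\lambda_0\le L$. There are finitely many, because the edges and the degree
determine the exponents of the $t_k$. By (\ref{eq:wall}), they span the same
subspace $V\subseteq R_n$ whether they are evaluated for $\A^-$ or for $\A^+$.
We make two claims.

First, on either side, the standard ones among them span $V$. Indeed, let $M$
be one of our monomials and take a small $s$ of the relevant sign. Then $M$ is
a combination of standard monomials $M'$ of degree $d$ with
$\lambda_s(M')\le\lambda_s(M)$. Edge lengths are bounded and bounded away from
zero, so all such $M'$ belong to a finite set independent of $s$. For $s$ small
enough, continuity forces $\lambda_0(M')\le\lambda_0(M)$.

Second, the number of standard ones is the same on both sides. Fix the
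exponents of all variables outside $\Sigma$, and apply Lemma
\ref{lemma:mutation} to their support $F$. Either both sides allow the same
monomials in $e_{ab},e_{bc},t_b,e_{ac}$, or one side allows those not divisible
by $e_{ab}t_be_{bc}$ and the other those not divisible by $e_{ac}$. In the
latter case the substitution $e_{ac}\mapsto e_{ab}t_be_{bc}$ is a bijection
between the two sets. It preserves the degree and $\lambda_0$.

If the standard monomials are independent on one side, this common number is
$\dim V$. They are then a basis of $V$ on the other side too. Since $d$ and $L$
are arbitrary, independence is preserved.

(2) Let $\mathcal P$ be the set of monomials in the $e_{ij}$ with pointed and
non-crossing support. The product of one of them with any monomial in the $t_k$
is standard. So $\mathcal P$ is independent over
$\Lambda=\Q[t_1^{\pm1},\dots,t_n^{\pm1}]$. In $P_n\otimes\Lambda$ the claw
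relations of Lemma \ref{lemma:straighten} can be divided by $t_k$, and
induction on length shows that $\mathcal P$ spans over $\Lambda$. Thus
$\mathcal P$ is a $\Lambda$-basis of $P_n\otimes\Lambda$. It specializes to a
basis of $P_n$ at $t_1=\dots=t_n=1$.
\end{proof}

\section{Counting flips by their angles}
\label{section:average}

Double counting across triangulations related by flips is a standard tool
\cite{SS,SW}. Here we weight the flips by angles.

\begin{proof}[Proof of Theorem \ref{thm:average}]
A pseudo-triangle with $r$ reflex vertices has $r+3$ edges, and its angles add
up to $(r+1)\pi$. Each reflex angle exceeds $\pi$. Therefore:
\begin{itemize}
\item[(i)] its three corners add up to at most $\pi$;
\item[(ii)] a reflex angle and a corner add up to less than $2\pi$.
\end{itemize}

Consider all triples $(T,v,e)$, where $T$ is a pseudo-triangulation with $j$
pointed interior vertices, $v$ is a non-pointed vertex of $T$, and $e$ is an
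edge at $v$. The \emph{weight} of the triple is the sum of the two angles at
$v$ adjacent to $e$. Each angle at $v$ is used twice, so the total weight is
$4\pi(n_i-j)N_j$. We bound it separately for the two kinds of edges.

Suppose that $e$ is deletable. The weights of the triples containing $T$ and
$e$ are angles of the pseudo-triangle created by removing $e$. One is the
reflex angle at the end that becomes pointed. If the other end is non-pointed
in $T$, it stays non-pointed and contributes a corner. By (ii), the pair
$(T,e)$ carries weight less than $2\pi$. By Corollary \ref{coro:pairs}, there
are $(j+1)N_{j+1}$ such pairs.

Suppose that $e$ is not deletable, and let its diagonal flip produce the edge
$e'$ and the pseudo-triangulation $T'$. The weight of $(T,v,e)$ is a corner of
the polygon in Proposition \ref{prop:OS}(3). A geodesic meets corners only at
its ends. So this corner is an end of the geodesic through $e$, and the
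geodesic through $e'$ avoids it. Hence it survives as a corner of a
pseudo-triangle $\Delta$ of $T'$. Moreover, $e'$ is an edge of $\Delta$ other
than the two that form the corner.

The triple can be recovered from $T'$, the corner and $e'$. So a corner of
$\Delta$ arises at most $1+r(\Delta)$ times, where $r(\Delta)$ is the number of
reflex vertices of $\Delta$. In a given $T'$, the corners at non-pointed
vertices add up to $2\pi(n_i-j)$, and $\sum_\Delta r(\Delta)=j$. By (i), the
triples leading to $T'$ have total weight at most $2\pi(n_i-j)+\pi j$.

Altogether,
\[
4\pi(n_i-j)N_j\le2\pi(j+1)N_{j+1}+\bigl(2\pi(n_i-j)+\pi j\bigr)N_j ,
\]
which is the stated inequality. Its case $j=0$ is $N_1\ge n_i\tr(\A)$.

Finally, put $\alpha=2n_i/3$. By induction,
$N_j\ge\binom{\alpha}{j}(3/2)^jN_0$ for $j\le\lceil\alpha\rceil$. The
derivative of order $\lceil\alpha\rceil+1$ of $(1+x)^\alpha$ is non-positive
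for $x\ge0$. Taylor's formula at $x=3/2$ then gives
$\sum_jN_j\ge(5/2)^\alpha N_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:average}]
(1) The interior edges of a triangulation that cannot be flipped are its
deletable edges. Their average number is $N_1/N_0\ge n_i$.

(2) We follow the argument of \cite{RW}. Perturb $\A$ so that no four points
are cocircular. Let $b(T)$ count the edges of a triangulation $T$ that are not
locally Delaunay. Every non-crossing graph $G$ extends to a unique
triangulation whose edges outside $G$ are all locally Delaunay \cite{LL}. So
there are $\sum_T2^{\,3n_i+2n_v-3-b(T)}$ non-crossing graphs.

Edges that cannot be flipped are locally Delaunay, and so is exactly one
diagonal of each convex quadrilateral. The average of $b(T)$ is therefore half
the average number of flippable edges. Part (1) and Jensen's inequality finish
the proof.

(3) For $n_i=1$ this is (\ref{eq:catalan}). For $n_i=2$, equation
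(\ref{eq:catalan}) gives $N_2=C_{n-2}+N_1-N_0$, and $N_1\ge2N_0$. For $n_i=3$,
adding Corollary \ref{coro:wheel} over the three interior points gives
$N_2-2N_1+3N_0>0$. Together with (\ref{eq:catalan}) and $N_1\ge3N_0$, this
yields
\[
N_3=C_{n-2}+N_2-N_1+N_0>C_{n-2}+N_1-2N_0\ge C_{n-2}+N_0 .\qedhere
\]
\end{proof}

\end{document}
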